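\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,lmodern}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}
\title{Minor-Closed Classes and Abelian Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\DEF}[1]{\textit{\textbf{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem, which goes back to Babai and S\'os, of finding a small Cayley graph that contains a given $n$-vertex graph as an induced subgraph. Most graphs require an almost quadratic number of vertices.

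We prove that $n^{1+o(1)}$ vertices are enough for planar graphs and, more generally, for every proper minor-closed class. The group can be any abelian group of that order, and one Cayley graph contains all the $n$-vertex members of the class. In particular, these classes have circulant induced-universal graphs of almost linear order.
\end{abstract}

\section*{Introduction}

Babai and S\'os~\cite{BS} asked in 1985 how large a group must be for one of its Cayley graphs to contain a prescribed graph as an induced subgraph. They related this question to Sidon sets and to product-free sets.

Let $\Gamma$ be a finite abelian group and let $S \subseteq \Gamma \setminus \{0\}$ satisfy $S = -S$. The \DEF{Cayley graph} $\Cay(\Gamma,S)$ has vertex set $\Gamma$, and $x$ is adjacent to $y$ when $x-y \in S$. It is called \DEF{circulant} when $\Gamma$ is cyclic. For a finite simple graph $G$, let $\eta(G)$ be the least order of an abelian group with a Cayley graph that contains $G$ as an induced subgraph. For example, the set $\{0,1,3,5\}$ induces a star with three leaves in
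\begin{equation*}
\Cay\left(\ZZ_6, \{1,3,5\}\right),
\end{equation*}
so this star satisfies $\eta \leq 6$.

Placing the $n$ vertices of $G$ on a Sidon set gives $\eta(G) = O(n^2)$. This is nearly optimal, since most graphs are not induced in any vertex-transitive graph with fewer than $cn^2/\log^2 n$ vertices~\cite{BS}. The question is therefore what happens for structured graphs. Babai and S\'os raised it for trees. Fokam Souop and Bitjoka list the behaviour of $\eta$ on restricted classes among their open problems~\cite{FB1}. In~\cite{FB2} they give a lower bound for the problem on trees, and they show that sparsity alone does not lead to an almost linear bound: some cubic graphs have $\eta = \Omega(n^{6/5})$. For planar graphs, we know of no published bound better than the quadratic one.

Much more is known when no symmetry is required. A graph is \DEF{induced-universal} for a family if it contains every member as an induced subgraph. Alstrup, Dahlgaard, and Knudsen~\cite{ADK} built such a graph with $O(n)$ vertices for $n$-vertex forests. Dujmovi\'c, Esperet, Gavoille, Joret, Micek, and Morin~\cite{DEG} reached $n^{1+o(1)}$ for planar graphs, and Gawrychowski and Janczewski~\cite{GJ} improved the bound to $n\,2^{O(\sqrt{\log n})}$. The bound $n^{1+o(1)}$ was recently extended to all proper minor-closed classes~\cite{DGJ}. These results do not bound $\eta$ by the same quantity, because their adjacency tests read the two labels separately, whereas a Cayley graph sees only one difference.

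Here we determine the exponent of $\eta$ on every proper minor-closed class: it is equal to~$1$. More precisely, Corollary~\ref{cor:minor} states that \emph{every} abelian group of order at least
\begin{equation*}
n\, 2^{C(\log n)^{2/3}}
\end{equation*}
has a Cayley graph that is induced-universal for the $n$-vertex members of the class, where $C$ depends only on the class. For planar graphs, the exponent $2/3$ can be replaced by $1/2$. Thus the bound of~\cite{GJ} is attained by a circulant graph. The question of Babai and S\'os on trees receives the answer $n^{1+o(1)}$, for abelian groups, as a special case.

The only deep result we use is the product structure theorem of~\cite{DJM}. From~\cite{DEG} we borrow the idea of viewing each row of a product as a family of intervals, encoded in a way that varies slowly from one row to the next. Our smoothing of weights between rows is a continuous form of the fractional cascading of~\cite{CG}, which~\cite{DEG} also uses. Reducing the depth of a tree by cutting it into layers with few leaves is a classical device, and clique-sums are handled for ordinary labels in~\cite{DGJ}. The new ingredient is an encoding whose digits stay at fixed positions and are updated in turn, so that adjacency can be read on a difference.

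The paper has four sections. The first introduces \textit{addressings} and shows that graphs with a good addressing embed in all large abelian groups. The second assigns addresses to weighted points of the plane. The third deduces addressings for the graphs described by the product structure theorem. The fourth proves the main theorem and explains why its hypotheses cannot be dropped. We end with some remaining questions.

\section{Addressings}

This section reduces the embedding problem to a combinatorial problem on words. We write $[q] = \{0,1,\dots,q-1\}$, and logarithms are in base $2$. The positions of a word $z \in [q]^L$ are numbered from $0$ to $L-1$, and $z_{\geq j}$ is the restriction of $z$ to the positions $i \geq j$.

\subsection{Digits in an abelian group}

Subsets $D_0,\dots,D_L$ of an abelian group are \DEF{independent} if every element of the group has at most one expression
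\begin{equation*}
z_0 + \dots + z_L, \qquad z_i \in D_i - D_i .
\end{equation*}
For example, the sets $(2q)^i[q]$, for $0 \leq i \leq L$, are independent in $\ZZ_N$ when $N \geq (2q)^{L+1}$. A similar numeration system exists in any abelian group, with a constant loss for each digit.

\begin{lemma}\label{lem:digits}
Let $q_0,\dots,q_L$ be positive integers. Any finite abelian group $\Gamma$ with $|\Gamma| \geq \prod_i (64 q_i)$ contains independent sets $D_0,\dots,D_L$ such that $|D_i| \geq q_i$.
\end{lemma}

\begin{proof}
Write $\Gamma = \bigoplus_j \ZZ_{n_j}$. Cut the segment $[0,\log|\Gamma|]$ into consecutive segments $U_j$ of lengths $\log n_j$. Choose in the same segment consecutive segments $T_0,\dots,T_L$ of lengths $\log(64q_i)$.

We define $D_{ij} \subseteq \ZZ_{n_j}$ as follows. If $T_i \cap U_j$ has length zero, then $D_{ij} = \{0\}$. If $U_j \subseteq T_i$, then $D_{ij} = \ZZ_{n_j}$. Otherwise, write $T_i \cap U_j = [u_i,v_i]$, measured from the left end of $U_j$, and set
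\begin{equation*}
D_{ij} = 2^{\lceil u_i \rceil}[\ell_i], \qquad
\ell_i = \max\left(1,\, 2^{\lfloor v_i \rfloor - \lceil u_i \rceil - 1}\right) \geq 2^{v_i-u_i-3}.
\end{equation*}
Let $D_i = \bigoplus_j D_{ij}$. For a given $i$, the third case occurs for at most two indices $j$. Hence $\log |D_i| \geq \log(64q_i) - 6$.

Independence can be checked in each $\ZZ_{n_j}$, and it is clear if $U_j$ is contained in some $T_i$. Otherwise, subtracting two expressions gives integers $z_i$ with $\sum_i z_i \equiv 0 \pmod{n_j}$, where each nonzero $z_i$ is a multiple of $2^{\lceil u_i \rceil}$ and satisfies
\begin{equation*}
|z_i| \leq 2(\ell_i-1)2^{\lceil u_i \rceil} < 2^{\lfloor v_i \rfloor} - 2^{\lceil u_i \rceil}.
\end{equation*}
Since $\lfloor v_i \rfloor \leq \lceil u_{i'} \rceil$ for $i<i'$, we get $\sum_i |z_i| < n_j$, so $\sum_i z_i = 0$ in $\ZZ$. The first nonzero $z_i$ would then be a multiple of $2^{\lfloor v_i \rfloor}$, which its size forbids. Thus all the $z_i$ vanish.
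\end{proof}

\subsection{From words to Cayley graphs}

\begin{definition}\label{def:addressing}
Let $L,q,\Delta,\kappa$ be positive integers. An $(L,q,\Delta,\kappa)$-\DEF{addressing} of a graph consists of an orientation with out-degrees at most $\Delta$ and, for each vertex $v$, of an \DEF{address} $\alpha(v) \in [q]^L$ and a \DEF{level} $\lambda(v) \in \{0,\dots,L\}$, such that:
\begin{enumerate}
\item[(A1)] for every arc $u \to v$, the words $\alpha(u)$ and $\alpha(v)$ differ in at most $4$ positions $i \geq \lambda(v)$;
\item[(A2)] for every $j$ and every word $z$, at most $\kappa$ vertices $v$ satisfy $\lambda(v)=j$ and $\alpha(v)_{\geq j}=z$.
\end{enumerate}
\end{definition}

Appending the same digits to all the addresses, in new top positions, preserves both conditions.

\begin{example}
In the complete binary tree of depth $L$, a vertex of depth $L-j$ is described by a binary word of length $L-j$. Write this word in the positions $L-1,\dots,j$, fill the other positions with zeros, and give the vertex level $j$. With the edges directed towards the root, this is an $(L,2,1,1)$-addressing.
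\end{example}

\begin{proposition}\label{prop:cayley}
Let
\begin{equation*}
c = (L+1)\,\kappa\,(Lq+1)^8 \quad\text{and}\quad \theta = (c+1)^{\Delta+1}.
\end{equation*}
Every finite abelian group $\Gamma$ with $|\Gamma| \geq (64q)^L \cdot 64\,\theta^4$ has a Cayley graph that is induced-universal for the graphs admitting an $(L,q,\Delta,\kappa)$-addressing.
\end{proposition}

\begin{proof}
A \emph{name} is a pair made of a level in $\{0,\dots,L\}$ and of one of $\kappa(Lq+1)^8$ colours. A \emph{tag} is a pair $(\nu,O)$, where $\nu$ is a name and $O$ is a set of at most $\Delta$ names different from $\nu$. There are $c$ names and at most $\theta$ tags.

Let $U$ be the following graph on the pairs $(z,\tau)$, where $z \in [q]^L$ and $\tau$ is a tag. We say that $(z,(\nu,O))$ \emph{points to} $(z',(\nu',O'))$ if $\nu' \in O$ and if $z$ and $z'$ differ in at most $4$ positions $i \geq j$, where $j$ is the level of $\nu'$. Two vertices are adjacent when one of them points to the other. Note that adjacency depends only on the set of positions where $z$ and $z'$ differ and on the unordered pair of tags, and that adjacent vertices have different tags.

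We first embed in $U$ any graph $G$ with an addressing. Say that two distinct vertices of $G$ are in conflict if they have the same level $j$ and if their addresses differ in at most $8$ positions $i \geq j$. By (A2), each vertex is in conflict with fewer than $\kappa(Lq+1)^8$ others. We can thus colour $G$ so that vertices in conflict get different colours. This gives a name $\nu(v)$ to each vertex $v$. Let $O(v)$ be the set of names of its out-neighbours. By (A1), an out-neighbour with the same level as $v$ is in conflict with $v$, so $\nu(v) \notin O(v)$.

The map $v \mapsto (\alpha(v),(\nu(v),O(v)))$ is injective, and it sends edges to edges by (A1). Conversely, assume that the image of $u$ points to the image of $v$. Then $u$ has an out-neighbour $v'$ with $\nu(v') = \nu(v)$. Both $\alpha(v)$ and $\alpha(v')$ differ from $\alpha(u)$ in at most $4$ positions $i \geq \lambda(v)$. If $v$ and $v'$ were distinct, they would be in conflict and have the same colour. Hence $v=v'$, and $G$ is an induced subgraph of $U$.

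It remains to embed $U$ in a Cayley graph of $\Gamma$. Lemma~\ref{lem:digits} provides independent sets $D_0,\dots,D_L$, with injections $d_i \colon [q] \to D_i$ for $i<L$ and with $|D_L| \geq \theta^4$. Choose $e(\tau) \in D_L$ uniformly and independently for each tag $\tau$. Consider the events
\begin{equation*}
e(\tau_1) = e(\tau_2) \quad\text{and}\quad e(\tau_1)-e(\tau_2) = e(\tau_3)-e(\tau_4),
\end{equation*}
where $\tau_1 \neq \tau_2$, $\tau_3 \neq \tau_4$, and $\{\tau_1,\tau_2\} \neq \{\tau_3,\tau_4\}$. In each of them some tag occurs exactly once, so each has probability at most $\theta^{-4}$. There are fewer than $\theta^4$ such events, and we fix a choice for which none occurs.

Set
\begin{equation*}
f(z,\tau) = e(\tau) + \sum_{i<L} d_i(z_i).
\end{equation*}
By independence, the difference $f(z,\tau)-f(z',\tau')$ determines the positions where $z$ and $z'$ differ. It also determines whether $\tau = \tau'$ and, if not, the pair $\{\tau,\tau'\}$. Therefore $f$ is injective, and an edge of $U$ never has the same difference as a non-edge. If $S$ is the set of all differences along edges, then $f$ is an induced embedding of $U$ in $\Cay(\Gamma,S)$.
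\end{proof}

\section{Addresses in the plane}

We now build the addresses used in the next section. Throughout, $L \geq 1$ is an integer, $b \geq 32L$ is an even integer, and
\begin{equation*}
q = 3b, \qquad \gamma = 16Lb^2 .
\end{equation*}
The \DEF{height} $\hgt(w)$ of an integer $w \geq 1$ is the least integer $j \geq 0$ such that $b^j \geq w$.

A point $(x,y) \in \RR \times \ZZ$ has \DEF{abscissa} $x$ and \DEF{row} $y$. We fix a nonempty finite set of points with pairwise distinct abscissas, called \DEF{anchors}. Each anchor $p = (x(p),y(p))$ has an integer weight $w(p) \geq 1$. Let $W$ be the total weight and assume that
\begin{equation*}
m := \hgt(W)+1 \leq L .
\end{equation*}

\subsection{Construction}

Each row sees all the anchors, with weights that decay slowly with the distance. For $r \in \ZZ$ and $x \in \RR$, set
\begin{equation*}
\mu_r(p) = 2\,w(p)\,2^{-|r-y(p)|/L}, \qquad
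F_r(x) = \sum_{p \,:\, x(p)<x} \mu_r(p), \qquad
M_r = \sum_p \mu_r(p).
\end{equation*}
We will often use that
\begin{equation}\label{eq:smooth}
\mu_r(p) \leq 2\mu_{r'}(p) \ \text{ if } |r-r'| \leq L,
\qquad
\mu_r(p) \geq w(p) \ \text{ if } |r-y(p)| \leq L .
\end{equation}
Since $1-2^{-1/L} \geq 1/(2L)$, we also have
\begin{equation}\label{eq:total}
\sum_{r \in \ZZ} M_r \leq 8LW \leq \frac{b^m}{4}.
\end{equation}
For a row $y$, let $O_y = \sum_{r<y} M_r$, and let $\ell_y$ be the least integer $\ell \geq 0$ with $b^{\ell} \geq 4M_y$. By~\eqref{eq:total}, $\ell_y \leq m$. For $j \geq 0$, let $r_j(y)$ be the largest integer $r \leq y$ congruent to $j$ modulo $L$. We define a horizontal and a vertical index by
\begin{equation*}
\phi_j(x,y) = \left\lfloor \frac{F_{r_j(y)}(x)}{b^j} \right\rfloor
\quad\text{and}\quad
\psi_j(y) = \left\lfloor \frac{O_y}{b^j} + \frac12 \right\rfloor .
\end{equation*}
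By~\eqref{eq:smooth} and~\eqref{eq:total}, we have $\phi_j(x,y)=0$ for $j \geq \ell_y$, and $\psi_m(y)=0$.

\begin{definition}
The address of $(x,y)$ is the word $\alpha(x,y) \in [q]^m$ whose digit in position $j$ is the remainder modulo $q$ of
\begin{equation*}
\phi_j(x,y) \ \text{ if } j<\ell_y, \qquad\text{and of}\qquad \psi_j(y) \ \text{ if } j \geq \ell_y .
\end{equation*}
\end{definition}

The congruence in the definition of $r_j(y)$ and the term $\frac12$ in $\psi_j(y)$ have the same purpose. They prevent many digits from changing at once.

\begin{lemma}\label{lem:step}
The following statements hold.
\begin{enumerate}
\item If $|O_y - O_{y'}| \leq b^j/4$, then $\psi_i(y) \neq \psi_i(y')$ for at most one $i \geq j$.
\item The words $\alpha(x,y)$ and $\alpha(x,y+1)$ differ in at most $3$ positions.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\psi_i(y) \neq \psi_i(y')$, then an odd multiple of $b^i/2$ lies between $O_y$ and $O_{y'}$. As $b$ is even, an odd multiple of $b^{i'}/2$ with $i'>i$ is a multiple of $b^i$. It is thus at distance at least $b^i/2$ from every odd multiple of $b^i/2$. This gives the first statement.

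By~\eqref{eq:smooth}, the integers $\ell_y$ and $\ell_{y+1}$ differ by at most $1$, which accounts for one position. In a position $j$ below both of them, the digit can change only if $r_j(y) \neq r_j(y+1)$, that is, if $j \equiv y+1 \pmod L$. Since $m \leq L$, there is at most one such position. Among the positions at least equal to both of them, at most one digit changes by the first statement, because $O_{y+1}-O_y = M_y \leq b^{\ell_y}/4$.
\end{proof}

A $j$-\DEF{cell} is a maximal set of points of one row on which $\phi_j$ is constant. It is an interval of that row. The next lemma shows that the top digits of an anchor almost determine its cell.

\begin{lemma}\label{lem:decode}
Let $0 \leq j \leq m$ and let $z$ be a word.
\begin{enumerate}
\item On a $(j+1)$-cell, the values of $\phi_j$ differ by at most $2b$.
\item All the points $(x,y)$ with $\ell_y \leq j$ and $\alpha(x,y)_{\geq j}=z$ have the same $\psi_j(y)$.
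\item The anchors $p$ with $\ell_{y(p)} \geq j$ and $\alpha(p)_{\geq j}=z$ are covered by at most $5Lb$ $j$-cells.
\end{enumerate}
\end{lemma}

\begin{proof}
On a $(j+1)$-cell of row $y$, the function $F_{r_{j+1}(y)}$ varies by less than $b^{j+1}$. By~\eqref{eq:smooth}, $F_{r_j(y)}$ varies by less than $2b^{j+1}$, which proves the first statement.

For the second, take two such points. They have the same $\psi_m$. If they have the same $\psi_{i+1}$, with $j \leq i<m$, then their values of $\psi_i$ differ by at most $b$ and are congruent modulo $q$. These values are therefore equal, and we conclude by descending induction.

For the third, fix the value $\ell$ of $\ell_{y(p)}$. The row of an anchor has $M_y \geq 2$, so $1 \leq \ell \leq L$ and $M_y > b^{\ell-1}/4$. By the second statement applied to $\ell$, the numbers $O_{y(p)}$ lie in a fixed interval of length $b^{\ell}$. Since $O_{y+1} = O_y+M_y$, at most $4b+1$ rows occur. In one of these rows, $\phi_{\ell}$ is zero. By the first statement and the inequality $q>2b$, descending induction shows that $z$ determines $\phi_{\ell-1},\dots,\phi_j$. We obtain at most $L(4b+1) \leq 5Lb$ cells.
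\end{proof}

\subsection{Boxes}

\begin{definition}
A \DEF{box} is a subset of $\RR \times \ZZ$ with a distinguished anchor, its \DEF{centre}, of one of two kinds:
\begin{itemize}
\item a \DEF{thin box} $I \times \{y-1,y,y+1\}$, where $I$ is an open interval and the centre lies in $I \times \{y\}$;
\item a \DEF{band} $\RR \times \{y_1,\dots,y_2\}$, whose centre is any anchor that it contains.
\end{itemize}
A family of boxes has \DEF{ply} at most $\omega$ if every point lies in at most $\omega$ of its members.
\end{definition}

\begin{proposition}\label{prop:plane}
Consider a family of boxes of ply at most $\omega$. Each box $Q$ can be given a level $\lambda(Q) \in \{0,\dots,m\}$ such that the following statements hold, for every $j \leq m$ and every word $z$.
\begin{enumerate}
\item If an anchor $p$ lies in a box $Q$ with centre $p_0$, then $\hgt(w(p)) \leq \lambda(Q)$, and $\alpha(p)$ and $\alpha(p_0)$ differ in at most $3$ positions $i \geq \lambda(Q)$.
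\item At most $\gamma\omega$ boxes have level $j$ and a centre $p_0$ with $\alpha(p_0)_{\geq j}=z$.
\item At most $\gamma$ anchors $p$ satisfy $\hgt(w(p))=j$ and $\alpha(p)_{\geq j}=z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with the third statement. Such an anchor has $\ell_{y(p)} \geq j$, because $M_{y(p)} \geq 2w(p)$. It thus lies in one of the $5Lb$ cells of Lemma~\ref{lem:decode}. On a $j$-cell of row $y$, the function $F_{r_j(y)}$ varies by less than $b^j$. By~\eqref{eq:smooth}, it jumps by at least $w(p) > b^{j-1}$ just after each of our anchors. So the cell contains at most $b+1$ of them, and $5Lb(b+1) \leq \gamma$.

\medskip
\noindent\emph{Thin boxes.} For $Q = I \times \{y-1,y,y+1\}$, let $\lambda(Q)$ be the least $j \geq 0$ such that $\phi_i(\cdot,y)$ is constant on $I$ for all $i \geq j$. We have $\lambda(Q) \leq \ell_y \leq m$.

Let $p$ be an anchor in $Q$. Since $|r_i(y)-y(p)| \leq L$, the function $F_{r_i(y)}$ jumps by at least $w(p)$ at $x(p) \in I$. Hence $\phi_i(\cdot,y)$ is not constant on $I$ when $b^i \leq w(p)$. This gives $b^{\lambda(Q)} > w(p)$, so $\lambda(Q) \geq \hgt(w(p))$. Applied to the centre, it also gives $\lambda(Q) \geq 1$. Moreover, $\alpha(x(p),y)$ agrees with the address of the centre in all the positions $i \geq \lambda(Q)$. By Lemma~\ref{lem:step}, it differs from $\alpha(p)$ in at most $3$ positions. The first statement follows.

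Now consider the thin boxes counted in the second statement. Their centres lie in at most $5Lb$ $j$-cells, by Lemma~\ref{lem:decode}. For each of these boxes, $I \times \{y\}$ is contained in the cell of its centre, and it contains a jump of the nondecreasing function $\phi_{j-1}(\cdot,y)$. This function has at most $2b$ jumps in the interior of the cell, and each jump lies in at most $\omega$ boxes. There are thus at most $10Lb^2\omega$ such boxes.

\medskip
\noindent\emph{Bands.} To $Q = \RR \times \{y_1,\dots,y_2\}$ we associate the segment $[O_{y_1},O_{y_2+1})$, whose length is
\begin{equation*}
M(Q) = M_{y_1} + \dots + M_{y_2}.
\end{equation*}
Let $\lambda(Q)$ be the least $j$ with $b^j \geq 4M(Q)$. By~\eqref{eq:total}, $\lambda(Q) \leq m$. An anchor $p \in Q$ satisfies $M(Q) \geq 2w(p)$, so $\lambda(Q) \geq \max(1,\hgt(w(p)))$. Every row $y$ of $Q$ has $\ell_y \leq \lambda(Q)$. By Lemma~\ref{lem:step}, two addresses of points of $Q$ differ in at most one position $i \geq \lambda(Q)$.

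Finally, consider the bands counted in the second statement. By Lemma~\ref{lem:decode}, their centres have the same $\psi_j$. Their segments have length at most $b^j/4$, so they lie in a common interval of length $3b^j/2$. Each segment is longer than $b^{j-1}/4$, and each real number lies in at most $\omega$ of them. There are thus at most $6b\omega$ such bands, and $10Lb^2+6b \leq \gamma$.
\end{proof}

\section{Decomposable graphs}

In this part we apply Proposition~\ref{prop:plane} recursively along a tree-decomposition. We first state the structure theorem on which we rely.

\subsection{Product structure}

A \DEF{tree-decomposition} of $G$ is a tree $T$ with bags $B_t \subseteq V(G)$, for $t \in T$, such that both ends of each edge lie in a common bag and the bags containing a given vertex form a nonempty subtree. The \DEF{torso} at $t$ is obtained from $G[B_t]$ by making $B_t \cap B_{t'}$ a clique for every neighbour $t'$ of $t$.

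Let $P$ be a path whose vertices are consecutive integers. In the \DEF{strong product} $H \boxtimes P$, two distinct vertices $(h,y)$ and $(h',y')$ are adjacent when $|y-y'| \leq 1$ and $h,h'$ are equal or adjacent in $H$. The graph $(H \boxtimes P)+K_k$ is obtained by adding $k$ vertices adjacent to each other and to all the other vertices.

\begin{definition}
A graph is a $k$-\DEF{product graph} if it is isomorphic to a subgraph of $(H \boxtimes P)+K_k$, for some path $P$ and some graph $H$ of treewidth at most $k$. It is $k$-\DEF{decomposable} if it has a tree-decomposition whose torsos are $k$-product graphs.
\end{definition}

The following theorem is due to Dujmovi\'c, Joret, Micek, Morin, Ueckerdt, and Wood~\cite{DJM}. They express its last part in the equivalent language of clique-sums.

\begin{theorem}\label{th:structure}
Every planar graph is an $8$-product graph. For every surface, there is $k$ such that the graphs embeddable in it are $k$-product graphs. For every proper minor-closed class, there is $k$ such that all its members are $k$-decomposable.
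\end{theorem}

Let $G$ be a $k$-decomposable graph with at most $n$ vertices. We root its tree-decomposition and, for each node $t$, we fix an embedding of the torso in $(H_t \boxtimes P_t)+K_k$. The vertices of $B_t$ sent to $K_k$ are the \DEF{apices} of $t$. The other ones have coordinates $(h,y)$.

After deleting unused vertices and adding edges, we may assume that $H_t$ has at most $n$ vertices and is chordal, with cliques of size at most $k+1$. We order its vertices so that each one forms a clique with its earlier neighbours.

As in~\cite{DEG}, we represent $H_t$ by intervals. A graph of treewidth at most $k$ has a set of at most $k+1$ vertices whose removal leaves components with at most half of the vertices. Give the same open interval to the vertices of this set, and continue recursively with the components in disjoint subintervals. We obtain open intervals $I(h)$ such that adjacent vertices have nested intervals and such that each real number lies in at most $(k+1)(\lfloor \log n \rfloor+1)$ of them. In particular, the intervals of a clique contain a common open interval.

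Let $X_t$ be the intersection of $B_t$ with the bag of the parent of $t$, and let $X_t = \emptyset$ at the root. This set is a clique of a torso, so $|X_t| \leq 2(k+1)+k = 3k+2$. The \DEF{home} of a vertex is the node closest to the root whose bag contains it. The homes of two adjacent vertices are comparable, and both vertices lie in the bag of the lower one. We orient each edge by the first of the following rules that applies.
\begin{enumerate}
\item If the homes differ, the edge is directed towards the vertex whose home is closer to the root.
\item If an end is an apex of the common home, the edge is directed towards such an end.
\item Otherwise, $(h,y) \to (h',y')$ when $h'$ is earlier than $h$, or when $h'=h$ and $y'=y-1$.
\end{enumerate}
The out-neighbours of a vertex all lie in the bag of its home. Their number is at most
\begin{equation*}
\Delta := (3k+2)+k+(3k+1) = 7k+3 .
\end{equation*}

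\subsection{The recursion}

We keep the notation $L,b,q,\gamma$ of the previous section and assume that $\hgt(n)+1 \leq L$. Let $R \geq 2$ be an integer, and set
\begin{equation*}
\omega = 3(k+1)(\lfloor \log n \rfloor+1) + k + (3k+2)(R+1),
\qquad K = 2Lq\gamma .
\end{equation*}
For a node $t$, let $V_t$ be the set of vertices whose home is $t$ or a descendant of $t$.

\begin{proposition}\label{prop:recursion}
Let $t_0$ be a node, $W=|V_{t_0}|$, and $D \geq 0$ an integer. If $1 \leq W \leq R^D$, then $G[V_{t_0}]$, with the above orientation, has an
\begin{equation*}
\left(\hgt(W)+1,\ q,\ \Delta,\ \omega K^D\right)\text{-addressing}.
\end{equation*}
If $t_0$ has no child, the last parameter can be replaced by $\gamma\omega$.
\end{proposition}

\begin{proof}
We argue by induction on $D$. The case $W=1$ is trivial, so we assume that $W \geq 2$ and $D \geq 1$.

Call \emph{heavy} the nodes $t$ of the subtree rooted at $t_0$ such that $|V_t|>W/R$. They form a subtree $T^*$ rooted at $t_0$. It has at most $R$ leaves, since the sets $V_t$ of its leaves are disjoint. Let $V^*$ be the set of vertices with a heavy home. A \emph{piece} is a non-heavy child $t'$ of a heavy node such that $V_{t'} \neq \emptyset$. The set $V^*$ and the sets $V_{t'}$ of the pieces partition $V_{t_0}$.

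\medskip
\noindent\emph{Boxes.} Order $T^*$ by depth-first preorder. Translate the paths $P_t$, for $t \in T^*$, so that they occupy disjoint blocks of rows, one after another in this order. A vertex of $V^*$ is \emph{wide} if it is an apex of its home or if it lies in at least two heavy bags. Otherwise it is \emph{narrow}.

To a narrow vertex $v=(h,y)$ we associate $Q_v = I(h) \times \{y-1,y,y+1\}$. To a wide vertex $v$ we associate the band $Q_v$ that extends from the first row of its home to the last row of the last heavy node whose bag contains $v$. In particular, this band contains the block of every heavy node whose bag contains $v$.

This family has ply at most $\omega$. Indeed, a point lies in at most $3(k+1)(\lfloor \log n \rfloor+1)$ thin boxes. Suppose next that the band of $v$ meets the block of $t$. If $v$ lies in only one heavy bag, then $v$ is an apex of $t$. Otherwise, consider the path of $T^*$ from the home of $v$ down to the last heavy node whose bag contains $v$. It is increasing in preorder, so it contains a node $t' \neq t_0$ such that
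\begin{equation*}
v \in X_{t'} \quad\text{and}\quad \operatorname{parent}(t') \leq t \leq t' .
\end{equation*}
Among the heavy nodes $t'>t$ whose parent is at most $t$, none is a descendant of another. There are thus at most $R$ of them. Counting also $t'=t$, at most $k+(3k+2)(R+1)$ bands meet the block of $t$.

\medskip
\noindent\emph{Anchors.} Each $u \in V^*$ receives an anchor $p_u$ of weight $1$ in the block of its home $t$. If $u$ is an apex of $t$, this anchor is arbitrary. If $u=(h,y)$, we put it in row $y$, with an abscissa in $I(h)$ and in $I(h')$ for every earlier neighbour $h'$ of $h$. Then $p_u \in Q_u$, and we take $p_u$ as the centre of $Q_u$. We claim that
\begin{equation}\label{eq:arc}
p_u \in Q_v \quad \text{for every arc } u \to v \text{ with } u,v \in V^* .
\end{equation}
We have $v \in B_t$, so this is clear when $v$ is wide. When $v$ is narrow, its home is $t$ and it is not an apex of $t$. The arc was then oriented by the third rule, and~\eqref{eq:arc} follows from the choice of $p_u$.

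Each piece $t'$ receives an anchor $p_{t'}$ of weight $|V_{t'}|$ in the block of its parent $t$. The set $X_{t'}$ is a clique of the torso at $t$. Hence the first coordinates of its narrow vertices form a clique of $H_t$, and their rows differ by at most $1$. We put $p_{t'}$ in one of these rows, with an abscissa common to their intervals. If there is no narrow vertex, we put it anywhere in the block. In this way,
\begin{equation}\label{eq:piece}
p_{t'} \in Q_v \quad \text{for every } v \in X_{t'} \cap V^* .
\end{equation}
Each abscissa is chosen in an open set, so they can all be taken distinct. The total weight is $W$, and Proposition~\ref{prop:plane} applies with $m=\hgt(W)+1$.

\medskip
\noindent\emph{Addresses.} A vertex $v \in V^*$ receives the address $\alpha(p_v)$ and the level $\lambda(Q_v)$. Let $t'$ be a piece and let $j' = \hgt(|V_{t'}|)$, so that $j'+1 \leq m$. Since $|V_{t'}| \leq R^{D-1}$, the induction hypothesis gives an addressing of $G[V_{t'}]$ that uses the positions $0,\dots,j'$. The vertices of $V_{t'}$ keep these digits and their levels. In the positions above $j'$, they all receive the digits of $\alpha(p_{t'})$.

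Let us check (A1) for an arc $u \to v$ of $G[V_{t_0}]$. The home of $v$ is equal to the home of $u$ or is an ancestor of it, so there are three cases. If $u$ and $v$ lie in the same piece, (A1) holds by induction. If they both lie in $V^*$, it follows from~\eqref{eq:arc} and Proposition~\ref{prop:plane}. In the last case, $u \in V_{t'}$ for a piece $t'$ and $v \in V^*$, so $v \in X_{t'}$. By~\eqref{eq:piece} and Proposition~\ref{prop:plane}, we have $j' \leq \lambda(v)$, and $\alpha(p_{t'})$ differs from $\alpha(v)$ in at most $3$ positions $i \geq \lambda(v)$. Among these positions, $\alpha(u)$ can differ from $\alpha(p_{t'})$ only in position $j'$. This gives at most $4$ differences.

Let us check (A2) for a level $j$ and a word $z$. At most $\gamma\omega$ vertices of $V^*$ are concerned, which settles the case where $t_0$ has no child. If a vertex of a piece $t'$ is concerned, then $j \leq j'+1$, so $z$ determines the digits of $\alpha(p_{t'})$ above position $j'$. There are at most $L$ possibilities for $j'$ and $q$ possibilities for the digit in position $j'$. By the third statement of Proposition~\ref{prop:plane}, at most $Lq\gamma$ pieces occur. Each contributes at most $\omega K^{D-1}$ vertices by induction. The total is at most
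\begin{equation*}
\gamma\omega + Lq\gamma\,\omega K^{D-1} \leq \omega K^D . \qedhere
\end{equation*}
\end{proof}

\section{Universal Cayley graphs}

It remains to choose the parameters.

\begin{theorem}\label{th:main}
For every $k$, there is a constant $C$ with the following properties for all $n \geq 2$.
\begin{enumerate}
\item Every finite abelian group of order at least $n\,2^{C(\log n)^{2/3}}$ has a Cayley graph that is induced-universal for the $k$-decomposable graphs with at most $n$ vertices.
\item Every finite abelian group of order at least $n\,2^{C(\log n)^{1/2}}$ has a Cayley graph that is induced-universal for the $k$-product graphs with at most $n$ vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
By increasing $C$, we may assume that $n$ is large. The implied constants below depend only on $k$. For the first statement, take
\begin{equation*}
b = 2^{\lceil (\log n)^{1/3} \rceil}, \quad
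L = \hgt(n)+1, \quad
R = 2^{\lceil (\log n)^{2/3} \rceil}, \quad
D = \left\lceil \frac{\log n}{\log R} \right\rceil .
\end{equation*}
Then $L = O((\log n)^{2/3})$, so $b \geq 32L$. Apply Proposition~\ref{prop:recursion} at the root and complete the addresses with zeros. Every $k$-decomposable graph with at most $n$ vertices then has an $(L,3b,7k+3,\kappa)$-addressing, where $\kappa = \omega K^D$. We have $D = O((\log n)^{1/3})$ and $\log K = O((\log n)^{1/3})$, so
\begin{equation*}
\log \kappa = \log\omega + D\log K = O\left((\log n)^{2/3}\right).
\end{equation*}
The same estimate holds for $\log\theta$ in Proposition~\ref{prop:cayley}. Since $b^L \leq b^2n$, the order required by that proposition is
\begin{equation*}
(192b)^L \cdot 64\,\theta^4 \leq n \cdot 64\, b^2\, 192^L\, \theta^4 = n\,2^{O((\log n)^{2/3})}.
\end{equation*}

For the second statement, use the tree-decomposition with one node. Take $b = 2^{\lceil \sqrt{\log n}\, \rceil}$, $L=\hgt(n)+1$, and $R=2$. Proposition~\ref{prop:recursion} now gives $\kappa = \gamma\omega$. The quantities $L$, $\log b$, and $\log\theta$ are all $O(\sqrt{\log n})$, and the same computation applies.
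\end{proof}

Together with Theorem~\ref{th:structure}, this gives the result announced in the introduction.

\begin{corollary}\label{cor:minor}
Let $\mathcal{G}$ be a proper minor-closed class. There is a constant $C$ such that, for $n \geq 2$, every finite abelian group of order at least
\begin{equation*}
n\,2^{C(\log n)^{2/3}}
\end{equation*}
has a Cayley graph that contains every $n$-vertex member of $\mathcal{G}$ as an induced subgraph. In particular, $\eta(G) = n^{1+o(1)}$ for these graphs. For planar graphs, and for the graphs embeddable in a fixed surface, $(\log n)^{2/3}$ can be replaced by $(\log n)^{1/2}$.
\end{corollary}

\begin{example}
Cyclic groups give a circulant graph with $n\,2^{O(\sqrt{\log n})}$ vertices that contains all the $n$-vertex planar graphs as induced subgraphs. The groups $\ZZ_2^r$ give labels of $\log n+O(\sqrt{\log n})$ bits for planar graphs, such that the adjacency of two vertices depends only on the bitwise sum of their labels.
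\end{example}

Theorem~\ref{th:main} also covers classes that are not minor-closed. For instance, the graphs that can be drawn with a bounded number of crossings on each edge are $k$-product graphs for a bounded $k$~\cite{DMW}.

\begin{remark}
Neither hypothesis of Corollary~\ref{cor:minor} can be omitted.

The class cannot be replaced by the graphs of bounded degree, because of the bound $\Omega(n^{6/5})$ for cubic graphs~\cite[Corollary~3.3]{FB2}.

The group cannot be an arbitrary finite group, already for stars. Assume that a star is induced in a Cayley graph, with its centre at the identity, and let $A$ be its set of leaves. If $aa'=a''$ with $a,a',a'' \in A$, then $a$ and $a''$ are adjacent. So $A$ is product-free, which is the connection made in~\cite{BS}. Gowers~\cite{Gow} proved that product-free subsets of $\Gamma = \mathrm{PSL}_2(p)$ have size $O(|\Gamma|^{8/9})$. These groups must therefore have order $\Omega(n^{9/8})$ to host a star with $n$ leaves.
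\end{remark}

\section*{Conclusion and perspectives}

Corollary~\ref{cor:minor} gives the exponent of $\eta$ on minor-closed classes, but not the lower-order term. We do not know whether $\eta(G)=O(n)$ for planar graphs. In our proof, the loss comes from a constant factor for each digit and from a few whole digits for each layer of the tree-decomposition. A linear bound would have to avoid both.

A second direction is to weaken the assumption on the graphs. The cubic graphs that require $n^{6/5}$ vertices show that some assumption beyond sparsity is needed. It would be interesting to decide whether $\eta(G)=n^{1+o(1)}$ holds in every class that is closed under subgraphs and has balanced separators of size $O(n^{1-\varepsilon})$. By Proposition~\ref{prop:cayley}, it would be enough to find addressings for such a class with bounded $\Delta$, with $(64q)^L = n^{1+o(1)}$, and with $q\kappa = n^{o(1)}$.

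\end{document}
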